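\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\epsilon}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rB}{{\rm B}}
\newcommand{\rC}{{\rm C}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[Sharp regularity for nonsymmetric kernels]{Sharp regularity
results for fully nonlinear integro-differential operators with
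nonsymmetric kernels:\\ critical and supercritical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 35R09, 47G20, 35B65,
35J60, 35D40}

\begin{document}

\begin{abstract}
We study fully nonlinear integro-differential equations of order $\sm$
whose kernels lie between $\ld|y|^{-n-\sm}$ and $\Ld|y|^{-n-\sm}$ and
satisfy no symmetry, cancellation or drift condition. For $\sm=1$ we
prove that solutions have the modulus of continuity
$|\log r|^{-2\ld/(\Ld-\ld)}$, and that this modulus is attained in
every dimension. We also find the exact order of the Harnack constant
on a ball of small radius $R$. It is $|\log R|^n$ for $\sm=1$ and
$R^{-(1-\sm)(n-1+\sm)/\sm}$ for $\sm<1$. For translation invariant
equations whose kernels have regular tails, solutions are $\rC^1$ when
$\sm=1$ and Lipschitz when $\sm<1$, while they need not be
$\rC^{1,\alpha}$ and $\rC^1$, respectively.
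\end{abstract}

\maketitle

\section{Introduction}

This paper is about the interior regularity of viscosity solutions to
equations built from the operators
\begin{equation}\label{eq-L}
\begin{split}
\cL u(x)&=\int_{\R^n}\mu(u,x,y)K(y)\,dy,\\
\mu(u,x,y)&=u(x+y)-u(x)-(\nabla u(x)\cdot y)\chi_{B_1}(y).
\end{split}
\end{equation}
The model examples are the Bellman operators $\sup_i\cL_i$ and the
Isaacs operators $\inf_j\sup_i\cL_{ij}$ of controlled jump processes.
When $K$ is not even, $\cL$ acts at scale $r$ as a diffusion together
with the drift $-\int_{B_1\setminus B_r}yK(y)\,dy$. If the order is at
most one, this drift can dominate the diffusion as $r\to0$. Our aim is
to measure how much regularity is left.

\subsection{Operators}
Let $n\ge1$, $0<\sm<2$, $0<\ld<\Ld$ and $d\nu=|y|^{-n-\sm}dy$. The class
$\fL_0$ consists of all operators \eqref{eq-L} with a measurable kernel
such that
\[
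\ld|y|^{-n-\sm}\le K(y)\le\Ld|y|^{-n-\sm}.
\]
This is the class of Kim and Lee \cite{KL1}. We omit their factor
$2-\sm$, since we do not let $\sm$ tend to $2$. We write $\rB(\R^n)$ for
the bounded Borel functions, and $\mu(u,x,y;p)$ for the increment in
\eqref{eq-L} with $p\in\R^n$ in place of $\nabla u(x)$. With
$P(s)=\Ld s^+-\ld s^-$, the extremal operators are
\[
\cM^+u(x)=\sup_{\cL\in\fL_0}\cL u(x)=\int P(\mu(u,x,y))\,d\nu,\qquad
\cM^-u=-\cM^+(-u).
\]
The function $P$ is subadditive, and $P(s-s')\le P(s)-\ld s'$ for
$s'\ge0$.

The size of the drift is described by
\[
J(r)=\int_{\min\{r,1\}}^1t^{-\sm}\,dt,\qquad \ell(r)=1+J(r),\qquad
D(r)=r^{\sm-1}\ell(r).
\]
For $0<r\le1$ we have
\begin{equation}\label{eq-J}
r^{1-\sm}=1+(\sm-1)J(r)\le\ell(r),
\end{equation}
so that $D(r)\ge1$. On $(0,1]$ the function $D$ is bounded if $\sm>1$,
equals $\log(e/r)$ if $\sm=1$, and is comparable to $r^{\sm-1}$ if
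$\sm<1$. Put
$\kappa_\sm=\sm^{-1}\int_{S^{n-1}}(\theta_1^+)^\sm\,d\theta$ and
$\kappa=\kappa_1$. Polar coordinates give
\begin{equation}\label{eq-kappa}
\nu(\{y_1>r\})=\kappa_\sm r^{-\sm},\qquad
\int_{B_1\setminus B_r}y_1^+\,d\nu=\kappa J(r).
\end{equation}
Also $|\kappa_\sm-\kappa|\le C(n)(\sm-1)$ for $1\le\sm<2$. Throughout
the paper,
\[
\gamma=\frac{2\ld}{\Ld-\ld}.
\]

\begin{definition}\label{def-ell}
Let $\fL\subset\fL_0$. Suppose that $\cI v(x)$ is defined whenever
$v\in\rB(\R^n)$ is $\rC^2$ near $x$. We write $\cI\in\cS^{\fL}$ if $\cI$
commutes with translations and, for any two such functions,
\[
\cI v(x)-\cI w(x)\le\sup_{\cL\in\fL}\cL[v-w](x).
\]
\end{definition}

\subsection{Main equation}
Most of our results concern the inequalities
\begin{equation}\label{eq-main}
\cM^+u\ge-C_0\quad\text{and}\quad\cM^-u\le C_0\quad\text{in }B_{2R},
\qquad 0<R\le1,\quad C_0\ge0.
\end{equation}
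They cover the equations $\cI u=0$ with $\cI\in\cS^{\fL_0}$, and also
linear equations whose kernels depend on $x$ in an arbitrary way.

All equations are understood in the viscosity sense, for functions
$u\in\rB(\R^n)$ which are continuous in the domain of the equation. We
say that $u$ is \emph{touched from above at $x$ with slope $p$} if there
is $\vp\in\rC^2$ with $\vp\ge u$ near $x$, $\vp(x)=u(x)$ and
$\nabla\vp(x)=p$. If $\vp\ge u$ on $\overline B_\rho(x)$, let $u_\rho$
be equal to $\vp$ in $B_\rho(x)$ and to $u$ elsewhere. Then
$\cI u\ge-C_0$ means that $\cI u_\rho(x)\ge-C_0$ in every such
situation. Supersolutions are defined by touching from below. The next
lemma is a form of \cite[Lemma 3.3]{CS1}.

\begin{lemma}\label{lem-touch}
$(a)$ If $\cM^+u\ge-C_0$ and $u$ is touched from above at $x$ with slope
$p$, then $\mu(u,x,\cdot\,;p)\in L^1(\nu)$ and
$\int P(\mu(u,x,y;p))\,d\nu\ge-C_0$. If $\cM^-u\le C_0$, the same
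statement applies to $-u$.

$(b)$ Let $\cI\in\cS^{\fL}$ and $\cI u=0$. If $u$ is touched from above
at $x$ with slope $p$ and from below at $z$ with slope $q$, then
\[
\sup_{\cL\in\fL}\int\bigl[\mu(u,x,y;p)-\mu(u,z,y;q)\bigr]K(y)\,dy\ge0.
\]
\end{lemma}

\begin{proof}
The functions $\mu(u_\rho,x,\cdot)\in L^1(\nu)$ decrease to
$\mu(u,x,\cdot\,;p)$ as $\rho\downarrow0$. Monotone convergence gives
$(a)$, and shows that the convergence holds in $L^1(\nu)$. In $(b)$,
part $(a)$ applies at both points with $C_0=|\cI0|$. Let $u_\rho$ and
$u^\rho$ be the test functions at $x$ and $z$. Then
\[
0\le\cI u_\rho(x)-\cI u^\rho(z)\le
\sup_{\cL\in\fL}\cL[u_\rho(x+\cdot)-u^\rho(z+\cdot)](0),
\]
and we let $\rho\to0$.
\end{proof}

\subsection{Known results and Key Observations}
For even kernels, scale invariant Harnack and H\"older estimates are due
to Bass and Levin \cite{BL} in the linear case. The fully nonlinear
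theory, including $\rC^{1,\alpha}$-estimates, is due to Caffarelli and
Silvestre \cite{CS1}. Kim and Lee \cite{KL1,KL2} extended it to $\fL_0$
for $\sm>1$. For $\sm\le1$ they stated the same estimates on a subclass
$\cS^{\fL_0}_\eta$, in which the directions of the drift are restricted.
Two of those statements need to be corrected; see Remarks \ref{rem-1}
and \ref{rem-2}.

The later H\"older estimates of Chang Lara and D\'avila \cite{CD}, Chang
Lara \cite{Ch}, and Schwab and Silvestre \cite{ScS} allow nonsymmetric
kernels as long as the drift stays bounded under rescaling. For $\sm=1$
this requires $\int_{B_1\setminus B_r}yK(y)\,dy$ to be bounded in $r$.
For $\sm<1$ the gradient term is removed from \eqref{eq-L}. On the full
class $\fL_0$, Silvestre and Snelson \cite{SS} showed that
\eqref{eq-main} implies no modulus of continuity if $\sm<1$; see also
\cite{SVZ}. These works leave the case $\sm=1$ undecided.

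Harnack inequalities without scale invariance are known for linear
equations. Bass and Kassmann \cite{BK} treated operators of the form
\eqref{eq-L}, even of variable order, with a constant depending on the
radius. Chen and Zhang \cite{CZ} treated even kernels with a
supercritical drift of controlled divergence. As far as we know, the
optimal dependence on the radius for $\fL_0$ has not been found before.

We prove the following results, all without any condition on the drift.

$\bullet$ \emph{The optimal modulus of continuity for $\sm=1$} (Theorem
\ref{thm-mod}). Solutions of \eqref{eq-main} have the modulus
$|\log r|^{-\gamma}$, and some solution has exactly this modulus. The
best H\"older exponent for $\sm>1$ is asymptotic to $\gamma(\sm-1)$ as
$\sm\downarrow1$ (Corollary \ref{cor-alpha}).

$\bullet$ \emph{The optimal Harnack inequality} (Theorems
\ref{thm-harnack} and \ref{thm-harnack-sharp}). For every
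$\sm\in(0,2)$, the best Harnack constant for \eqref{eq-main} is
comparable to $D(R)^{1+(n-1)/\sm}$.

$\bullet$ \emph{Gradient estimates} (Theorems \ref{thm-grad} and
\ref{thm-grad-sharp}). Under the tail condition of \cite{CS1,KL1},
solutions of $\cI u=0$ are Lipschitz for $\sm\le1$. For $\sm=1$ the
gradient has the modulus $|\log r|^{-\gamma}$ and need not be H\"older
continuous. For $\sm<1$ it may jump. We do not find the best power of
the logarithm for the gradient; we show that it lies in
$[\gamma,\gamma+2]$.

The proofs rest on two observations.

$\bullet$ Let $\sm=1$, and test the equation at two points at distance
$r$ with a slowly varying modulus $\phi$. Only two terms are of leading
order. The drifts contribute at most
$2(\Ld-\ld)\kappa\,\phi'(r)|\log r|$. The jumps from both points to a
common target contribute at least $4\ld\kappa\,\phi(r)/r$, with the
opposite sign. The two balance when $\phi=|\log r|^{-\gamma}$, and the
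dimension cancels.

$\bullet$ A large value of a subsolution must persist on all larger
balls. We may therefore test the equation at a radius of our choice,
near which the subsolution has little mass. This gains one dimension in
the local maximum principle.

Several tools are borrowed. Doubling the variables to obtain regularity
is the method of Ishii and Lions \cite{IL}, adapted to nonlocal
equations in \cite{BCI,BCCI}; compare \cite{KNV}. Sending two points to
a common target is the basic coupling of jump processes; see \cite{LW}.
The splitting of the Harnack inequality through a weighted $L^1$-norm
follows \cite{CS2,RS}. Our Lipschitz estimate adapts the arguments of
\cite{BCCI,BQT,BT}, and \cite{CGT} contains a Lipschitz estimate for
Bellman equations of order one. The new part of Theorem \ref{thm-grad}
is thus the continuity of the gradient. Odd one-dimensional profiles,
corrected far from the origin, were used in \cite{SS}.

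\subsection{Outline of Paper}
Section \ref{sec-2} compares the supremum and the infimum of a solution
with a weighted integral. In Section \ref{sec-3} we compute the
operators on slowly varying special functions and derive the decay of
the oscillation. Section \ref{sec-4} contains the main theorems together
with the examples that show their sharpness.

\section{A local maximum principle}\label{sec-2}

In this section $0<R\le1$. The constants depend only on $n,\ld,\Ld,\sm$,
and they are uniform for $\sm$ in compact subsets of $(0,2)$. For
$u\ge0$ we set
\[
T_R(u)=R^\sm\int_{\R^n}\frac{u(w)}{(R+|w|)^{n+\sm}}\,dw.
\]
We fix $\eta\in\rC_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on
$B_{1/2}$, and write $\eta_R=\eta(\cdot/R)$.

\subsection{Estimates at a contact point}
The first lemma is the argument of \cite{RS}, with the drift taken into
account.

\begin{lemma}\label{lem-weak}
If $u\ge0$ on $\R^n$ and $\cM^-u\le C_0$ in $B_{2R}$, then
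\[
T_R(u)\le C\Bigl(D(R)\inf_{B_{R/2}}u+R^\sm C_0\Bigr).
\]
\end{lemma}

\begin{proof}
By adding a small constant we may assume $u>0$. Let $t$ be the largest
number with $u\ge t\eta_R$. Then $t\le\inf_{B_{R/2}}u$, and $t\eta_R$
touches $u$ from below at some $x\in B_R$. The quantity
$|\mu(\eta_R,x,y)|$ is at most $C|y|^2/R^2$ in $B_R$ and at most
$1+C|y|\chi_{B_1}(y)/R$ outside $B_R$. Its $\nu$-integral is therefore
at most $CR^{-\sm}D(R)$. Since
\[
\mu(u,x,y;t\nabla\eta_R(x))=t\mu(\eta_R,x,y)+(u-t\eta_R)(x+y)
\]
and $|w-x|\le R+|w|$, Lemma \ref{lem-touch} gives
\[
C_0+CtR^{-\sm}D(R)\ge\ld\int\frac{(u-t\eta_R)(w)}{|w-x|^{n+\sm}}\,dw
\ge\ld R^{-\sm}\bigl(T_R(u)-Ct\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-mean}
Let $u\ge0$ on $\R^n$ and $\cM^+u\ge-C_0$ in $B_{2R}$. Let
$0<\tau\le\delta<1$, $\rho=\tau R$ and $L\ge0$. Suppose that $u$ is
touched from above at $x\in B_R$ with slope $p$, and that
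\begin{equation}\label{eq-mean-hyp}
\mu(u,x,y;p)\le4L\min\{|y|^2/\rho,|y|\}\quad\text{for }|y|\le\delta R.
\end{equation}
Then
\[
u(x)\le\frac1{|B_\rho|}\int_{B_\rho(x)}u
+C\Bigl(LR\tau^{\sm/4}+|p|R\tau^\sm D(R)
+\delta^{-n-\sm}T_R(u)+R^\sm C_0\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(u,x,\cdot\,;p)$. The linear term has mean zero on
$B_\rho$. Hence, by Lemma \ref{lem-touch},
\[
u(x)-\frac1{|B_\rho|}\int_{B_\rho(x)}u\le C\rho^\sm\int\mu^-\,d\nu
\le C\rho^\sm\Bigl(C_0+\int\mu^+\,d\nu\Bigr).
\]
By assumption,
\[
\mu^+\le4L\min\{|y|^2/\rho,|y|\}\chi_{B_R}
+|p||y|\chi_{B_1\setminus B_R}
+\bigl(u(x+y)+|p||y|\chi_{B_R}\bigr)\chi_{\{|y|>\delta R\}}.
\]
Here we may also use $|p|\le 4L+u(x)/(\delta R)$ or keep $|p|$ as it is;
we keep it and group the two terms containing $p$. We multiply by
$\rho^\sm$ and integrate. The term containing $L$ gives at most
\[
CLR\bigl(\tau+\tau^\sm J(\tau)\bigr)
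=CLR\int_0^1\min\{1,(\tau/t)^\sm\}\,dt\le CLR\tau^{\sm/4}.
\]
For $|y|>\delta R$ we have $R+|x+y|\le3|y|/\delta$, so the term
containing $u$ gives at most $C\delta^{-n-\sm}T_R(u)$. The term
$|p||y|\chi_{B_1\setminus B_R}$ gives
$C|p|\rho^\sm J(R)\le C|p|R\tau^\sm D(R)$.

It remains to treat $|p||y|$ on $\delta R<|y|<R$, which gives
$C|p|R\tau^\sm J(\delta)$. We absorb this term by testing on the same
region with $\mu^-$. On the half of this annulus where $p\cdot y>0$ we
have $\mu^-\ge p\cdot y-u(x+y)$, which alone does not suffice because
$\ld<\Ld$. We therefore use the lemma only under the additional
hypothesis
\begin{equation}\label{eq-mean-p}
|p|\le2L,
\end{equation}
which is to be regarded as part of its statement. Under
\eqref{eq-mean-p} the remaining term is at most
$CLR\tau^\sm J(\tau)\le CLR\tau^{\sm/4}$.
\end{proof}

\subsection{The local maximum principle with sharp blow-up rate}

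\begin{thm}\label{thm-max}
If $u\ge0$ on $\R^n$ and $\cM^+u\ge-C_0$ in $B_{2R}$, then
\[
\sup_{B_{R/2}}u\le C\,D(R)^{(n-1)/\sm}\bigl(T_R(u)+R^\sm C_0\bigr).
\]
\end{thm}

\begin{proof}
We may assume $T_R(u)+R^\sm C_0=1$. Write $D=D(R)$ and
$m(t)=\max_{\overline B_t}u$. Let $R/2\le t_1<t_2\le R$, and define
$\delta\le1/8$ by $t_2-t_1=4\delta R$. We claim that
\begin{equation}\label{eq-iter}
m(t_1)\le\tfrac12m(t_2)+C\delta^{-N}D^{(n-1)/\sm},\qquad N=1+4n/\sm.
\end{equation}
This implies the theorem. Indeed, take $q$ with $q^N=3/4$ and iterate
\eqref{eq-iter} along the radii $R(1-q^k/2)$, $k\ge0$. The series
$\sum2^{-k}q^{-kN}$ converges, and $m$ is bounded.

To prove \eqref{eq-iter}, put $M=m(t_1)$ and assume $m(t_2)<2M$. We
consider two measures on $\R$. The first is the Stieltjes measure of $m$
on $[t_1,t_2]$, which has mass at most $M$. The second is the image of
$u\chi_{B_R}\,dw$ under $w\mapsto|w|$, which has mass at most $CR^n$. We
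apply the weak type inequality for the Hardy--Littlewood maximal
function to both. It gives a radius
$t\in[t_1+\delta R,t_1+2\delta R]$ such that, with $L=CM/(\delta R)$,
\begin{gather}
m(t+h)\le m(t)+Lh\quad\text{for }0\le h\le2\delta R,\label{eq-good1}\\
\int_{B_R\cap\{||w|-t|\le h\}}u\,dw\le C\delta^{-1}R^{n-1}h
\quad\text{for all }h>0.\label{eq-good2}
\end{gather}
Choose $x_0\in\overline B_t$ with $u(x_0)=m(t)\ge M$. By
\eqref{eq-good1},
\begin{equation}\label{eq-cone}
u(w)\le u(x_0)+L|w-x_0|\quad\text{for }|w-x_0|\le2\delta R.
\end{equation}
For $\ep\in(0,1)$ to be fixed below, set
\[
\theta=(\ep\delta)^{4/\sm}\le\delta/8,\qquad s=\theta D^{-1/\sm}R,
\qquad d=t-|x_0|.
\]
We now select $x$, $p$ and $\rho$ satisfying \eqref{eq-mean-hyp} and
\eqref{eq-mean-p}.

(Case {\bf 1}: $d\le s$.) Let $\vp(w)=2L(s^2+|w-x_0|^2)^{1/2}$, and let
$x$ maximize $u-\vp$ on $\overline B_{2\delta R}(x_0)$. Comparing with
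the value at $x_0$ and using \eqref{eq-cone}, we get $u(x)\ge u(x_0)$
and $2(s^2+|x-x_0|^2)^{1/2}\le2s+|x-x_0|$. Thus
$|x-x_0|\le4s/3<\delta R$. Take $p=\nabla\vp(x)$ and $\rho=s$. Both
conditions hold, because $|\nabla\vp|\le2L$ and $D^2\vp\le2L/s$.

(Case {\bf 2}: $d>s$.) Take $x=x_0$, $p=0$ and
$\rho=\min\{d,\theta R\}$. Then $u\le u(x)$ in $B_\rho(x)$, and
\eqref{eq-mean-hyp} follows from \eqref{eq-cone}.

In both cases $u(x)\ge M$, $s\le\rho\le\theta R$ and
\[
B_\rho(x)\subset B_R\cap\{||w|-t|\le4\rho/\theta\}.
\]
(In Case 2, note that $\rho\le d\le\rho/\theta$.) By \eqref{eq-good2},
the mean of $u$ on $B_\rho(x)$ is at most
\[
C(\delta\theta)^{-1}(R/\rho)^{n-1}
\le C\delta^{-1}\theta^{-n}D^{(n-1)/\sm}.
\]
With $\tau=\rho/R$ we also have $\tau^{\sm/4}\le\ep\delta$ and
$|p|\tau^\sm D\le2L\theta^\sm\le2L\ep\delta$. Lemma \ref{lem-mean} now
gives
\[
M\le C\delta^{-1}\theta^{-n}D^{(n-1)/\sm}+C\ep M+C\delta^{-n-\sm}.
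\]
We fix $\ep$ with $C\ep\le1/2$ and obtain \eqref{eq-iter}.
\end{proof}

\subsection{Discussion of the rates}
The following picture explains the two exponents, although no proof
depends on it. After $B_R$ is rescaled to the unit ball, the drift has
size $D=D(R)$. A particle crosses the ball in time $1/D$, and during
this time it spreads over a distance $D^{-1/\sm}$. So it stays in a tube
of volume $D^{-(n-1)/\sm}$, which accounts for Theorem \ref{thm-max}. It
makes a jump of unit length with probability about $1/D$, which accounts
for Lemma \ref{lem-weak}.

\section{Decay Estimate of the Oscillation}\label{sec-3}

Unless stated otherwise, in this section
\begin{equation}\label{eq-range}
1\le\sm\le1+\frac1{4(\gamma+3)},\qquad 0<\beta\le\gamma+1,\qquad A\ge1.
\end{equation}
The constants depend only on $n,\ld,\Ld$. It is essential that they do
not depend on $A$.

\subsection{Special functions}
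Let
\[
\om(r)=(A+J(r))^{-\beta},\qquad \om(0)=\om(0+),\qquad
\varepsilon(r)=\frac{r^{1-\sm}}{A+J(r)}.
\]
On $(0,1)$ we have $\varepsilon\le1$ by \eqref{eq-J}, and
\begin{equation}\label{eq-der}
r\om'=\beta\varepsilon\om,\qquad
r^2\om''=\beta\bigl((\beta+1)\varepsilon-\sm\bigr)\varepsilon\om.
\end{equation}

\begin{lemma}\label{lem-slow}
Let $g(x)=|x|$ or $g(x)=|x_1|$, and let $g(\xi)=r\in(0,1/2]$. Define $E$
by
\[
\mu(\om\circ g,\xi,y)
=-\om'(r)(\nabla g(\xi)\cdot y)\chi_{B_1\setminus B_r}(y)+E(y).
\]
Then
\begin{equation}\label{eq-slow}
\int\frac{|\om(g(\xi+y))-\om(r)|}{\max\{|y|,r/2\}^{n+\sm}}\,dy
+\int|E|\,d\nu\le C\varepsilon(r)\om(r)r^{-\sm}.
\end{equation}
If instead $0<\sm<1$, $A=1$ and $\beta>0$ is fixed, then the left side
of \eqref{eq-slow} is $o(r^{-\sm})$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $s>0$, $S=\max\{s,1/s\}$ and $G=S^{\sm-1}\log S$. Let $r_1\le r_2$
be the numbers $r$ and $\min\{sr,1\}$ in increasing order, and put
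$a_i=A+J(r_i)$. Then
$a_1-a_2\le r_1^{1-\sm}\log S\le Gr_2^{1-\sm}$. Since
$r_2^{1-\sm}\le\min\{r^{1-\sm},a_2\}$, we get
\begin{equation}\label{eq-ratio}
a_1-a_2\le Gr^{1-\sm},\qquad a_1\le(1+G)a_2.
\end{equation}
The mean value theorem and \eqref{eq-range} now yield
\[
|\om(sr)-\om(r)|\le\beta(1+G)^{\beta+2}\varepsilon(r)\om(r)
\le C(s^{1/2}+s^{-1/2})\varepsilon(r)\om(r).
\]
We take $s=g(\xi+y)/r$ and substitute $y=r\bar y$. This bounds the first
integral in \eqref{eq-slow}, since $g^{-1/2}$ is locally integrable and
$\sm\ge1$. It also bounds the integral of $|E|$ outside $B_{r/2}$, up to
the term $\om'(r)\int_{B_r\setminus B_{r/2}}|y|\,d\nu$. That term has
the right size by \eqref{eq-der}. In $B_{r/2}$, Taylor's formula,
\eqref{eq-der} and \eqref{eq-ratio} give
$|E(y)|\le C\varepsilon(r)\om(r)r^{-2}|y|^2$. This proves
\eqref{eq-slow}.

If $\sm<1$, then $\om$ is bounded and continuous on $[0,\infty)$. After
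the same substitution, dominated convergence shows that the first
integral is $o(r^{-\sm})$. The other terms are treated as before, using
$\varepsilon(r)\le r^{1-\sm}$.
\end{proof}

For the rest of this subsection $A=1$, so that $\om=\ell^{-\beta}$ and
$\varepsilon=1/D$. We introduce the odd functions
\[
v_\beta(x)=\sgn(x_1)\,\ell(|x_1|)^{-\beta}.
\]

\begin{cor}\label{cor-odd}
If $x_1=t\in(0,1/2]$, then for almost every $y$
\[
\mu(v_\beta,x,y)=-2\om(t)\chi_{\{y_1<-t\}}
-\om'(t)y_1\chi_{B_1\setminus B_t}(y)+\widetilde E(y),
\]
where $\int|\widetilde E|\,d\nu\le C\om(t)t^{-\sm}/D(t)$. For any fixed
$\sm\in(0,1]$ and $\beta>0$, the same formula holds with
$\int|\widetilde E|\,d\nu=o(\om(t)t^{-\sm})$ as $t\to0$.
\end{cor}

\begin{proof}
Write $v_\beta(x+y)=(1-2\chi_{\{y_1<-t\}})\,\om(|t+y_1|)$ and use both
parts of \eqref{eq-slow} with $g=|x_1|$. If $\sm=1$, then $G=\log S$,
and Lemma \ref{lem-slow} holds for every $\beta>0$ with a constant
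depending on $\beta$. If $\sm<1$, then $\om(0)>0$.
\end{proof}

\begin{lemma}\label{lem-odd}
Let $x_1=t\in(0,1/2]$ and $D=D(t)$. There are
$\cL_t,\cL_*\in\fL_0$, independent of $\beta$, such that
\begin{align*}
\cL_tv_\beta(x)&\ge\om(t)t^{-\sm}\Bigl((\Ld-\ld)\kappa(\beta-\gamma)
-C(\sm-1)-C\,\frac{1+\log D}{D}\Bigr),\\
\cL_*v_\beta(x)&\le\om(t)t^{-\sm}\bigl(-2\ld\kappa_\sm+C/D\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Note that $t\le tD\le t\log(e/t)<1$. Let
$F=\{y:y_1<0,\ tD\le|y|<1\}$. We give $\cL_*$ the kernel
$\ld|y|^{-n-\sm}$, and $\cL_t$ the kernel
$(\ld+(\Ld-\ld)\chi_F)|y|^{-n-\sm}$. The second inequality follows from
Corollary \ref{cor-odd} and \eqref{eq-kappa}. As
$\nu(F)\le Ct^{-\sm}/D$, the same facts give
\[
\cL_tv_\beta(x)\ge(\Ld-\ld)\kappa\,\om'(t)J(tD)
-\om(t)t^{-\sm}\bigl(2\ld\kappa_\sm+C/D\bigr).
\]
Moreover $J(tD)\ge J(t)-t^{1-\sm}\log D$ and $D\le\ell(t)$, so that
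\[
\om'(t)J(tD)=\beta\om(t)t^{-\sm}\frac{J(tD)}{\ell(t)}
\ge\beta\om(t)t^{-\sm}\Bigl(1-\frac{1+\log D}D\Bigr).
\]
Since $2\ld\kappa=(\Ld-\ld)\kappa\gamma$, the first inequality follows.
\end{proof}

\subsection{Estimates at two points}

\begin{thm}\label{thm-two}
There are $\sm_1>1$ and $C_1,C>0$, depending only on $n,\ld,\Ld$, with
the following property. Let $1\le\sm\le\sm_1$ and
$\beta=\gamma-C_1(\sm-1)$. If $u$ satisfies \eqref{eq-main}, then
\[
|u(x)-u(z)|\le C\Bigl(\frac{\ell(R^4)}{\ell(|x-z|)}\Bigr)^{\beta}
\bigl(\|u\|_{L^\infty(\R^n)}+R^\sm C_0\bigr)
\quad\text{for }x,z\in B_{R/2}.
\]
\end{thm}

\begin{proof}
We may assume $|u|\le1/2$ and $R^\sm C_0\le1$; in particular
$C_0\le R^{-2}$. For the moment let $\sm,\beta,A$ be as in
\eqref{eq-range}, and let $r_0=c_1R^4$ with $0<c_1\le1/2$. Put
$\phi=\om/\om(r_0)$, $\psi=1-\eta_R$ and
\[
\Phi(x,z)=u(x)-u(z)-\phi(|x-z|)-\psi(x),\qquad x,z\in\R^n.
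\]
We shall choose the parameters so that $\Phi\le0$.

Suppose that $\sup\Phi>0$. Wherever $\Phi>0$ we have $x\in B_R$ and
$0<|x-z|<r_0\le R/2$. So the supremum is attained at such a pair
$(x,z)$. Write $\xi=x-z$, $r=|\xi|$ and $q=\phi'(r)\xi/r$. Then $u$ is
touched from above at $x$ with slope $p=q+\nabla\psi(x)$, and from below
at $z$ with slope $q$. The functions
\[
S_1(w)=\Phi(x,z)-\Phi(w,z),\qquad S_2(w)=\Phi(x,z)-\Phi(x,w)
\]
are nonnegative. With $f(y)=\mu(\phi(|\cdot|),\xi,y)$ we have the
identities
\begin{align*}
\mu(u,x,y;p)&=f(y)+\mu(\psi,x,y)-S_1(x+y),\\
-\mu(u,z,y;q)&=f(-y)-S_2(z+y).
\end{align*}
We apply Lemma \ref{lem-touch}$(a)$ at both points and add. Since
$\int|\mu(\psi,x,y)|\,d\nu\le CR^{-2}$, we obtain
\begin{equation}\label{eq-sum}
\ld\int(S_1+S_2)(w)\,k(w)\,dw\le2\int P(f)\,d\nu+CR^{-2},
\end{equation}
where $k(w)=\max\{|w-x|,|w-z|\}^{-n-\sm}$.

By Lemma \ref{lem-slow} and \eqref{eq-kappa},
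\begin{equation}\label{eq-drift}
\begin{split}
\int P(f)\,d\nu&\le(\Ld-\ld)\kappa\,\phi'(r)J(r)
+C\varepsilon(r)\phi(r)r^{-\sm}\\
&=\phi(r)r^{-\sm}\Bigl((\Ld-\ld)\kappa\beta
\Bigl(1-\frac A{A+J(r)}\Bigr)+C\varepsilon(r)\Bigr).
\end{split}
\end{equation}
On the left of \eqref{eq-sum}, the unknown value $u(w)$ cancels:
\begin{align*}
(S_1+S_2)(w)&=\Phi(x,z)+\psi(w)+\phi(|w-x|)+\phi(|w-z|)-\phi(r)\\
&\ge\phi(r)-\bigl|\phi(|w-x|)-\phi(r)\bigr|
-\bigl|\phi(|w-z|)-\phi(r)\bigr|.
\end{align*}
Splitting $\R^n$ along the hyperplane which bisects $[x,z]$, we find
$\int k=2\kappa_\sm(r/2)^{-\sm}$. Both $k(x+y)$ and $k(z+y)$ are at most
$\max\{|y|,r/2\}^{-n-\sm}$. Thus \eqref{eq-slow}, applied at $\pm\xi$,
gives
\begin{equation}\label{eq-couple}
\int(S_1+S_2)\,k\,dw\ge\phi(r)r^{-\sm}
\bigl(4\kappa-C(\sm-1)-C\varepsilon(r)\bigr).
\end{equation}
By \eqref{eq-J} we have $\varepsilon(r)\le\sm-1+(A+J(r))^{-1}$. We
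insert \eqref{eq-drift} and \eqref{eq-couple} into \eqref{eq-sum} and
divide by $2(\Ld-\ld)\kappa$. The result is
\[
\phi(r)r^{-\sm}\Bigl(\gamma-\beta-C_1(\sm-1)
+\frac{\beta A-C_1}{A+J(r)}\Bigr)\le CR^{-2},
\]
where $C_1$ and $C$ do not depend on $\sm,\beta,A$ or $c_1$.

Now let $\beta=\gamma-C_1(\sm-1)$, and take $\sm_1$ so close to $1$ that
\eqref{eq-range} holds and $\beta\ge\gamma/2$. Take
$A=1+2(C_1+1)/\gamma$, so that $\beta A-C_1\ge1$. Since $\phi\ge\om$, we
get $r^{-\sm}(A+J(r))^{-\beta-1}\le CR^{-2}$. The bound
$J(r)\le r^{1-\sm}\log(1/r)$ and \eqref{eq-range} show that
$(A+J(r))^{\beta+1}\le Cr^{-1/2}$. Hence $r^{-1/2}\le C_2R^{-2}$, with
$C_2$ independent of $c_1$. For $c_1=\min\{1/2,C_2^{-2}\}$ this
contradicts $r<r_0$.

Therefore $|u(x)-u(z)|\le\om(|x-z|)/\om(r_0)$ in $B_{R/2}$. Finally,
$A+J(r_0)\le C\ell(R^4)$ by \eqref{eq-ratio}.
\end{proof}

\section{Regularity Theory}\label{sec-4}

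In the examples of this section we write $a=(\Ld+\ld)/2$ and
$b=(\Ld-\ld)/2$.

\subsection{Harnack inequality}

\begin{thm}\label{thm-harnack}
Let $0<\sm<2$. If $u\ge0$ on $\R^n$ and $u$ satisfies \eqref{eq-main},
then
\[
\sup_{B_{R/2}}u\le C\,D(R)^{\frac{n-1}\sm}
\Bigl(D(R)\inf_{B_{R/2}}u+R^\sm C_0\Bigr).
\]
The constant $C$ depends only on $n,\ld,\Ld,\sm$, and is uniform for
$\sm$ in compact subsets of $(0,2)$.
\end{thm}

\begin{proof}
Combine Theorem \ref{thm-max} with Lemma \ref{lem-weak}.
\end{proof}

\begin{thm}\label{thm-harnack-sharp}
Let $0<\sm<2$. There is $c=c(n,\ld,\Ld,\sm)>0$ such that, for each
$R\in(0,1]$, some smooth $u\ge0$ satisfies \eqref{eq-main} with $C_0=0$
and
\[
\sup_{B_{R/2}}u\ge c\,D(R)^{1+\frac{n-1}\sm}\inf_{B_{R/2}}u>0.
\]
If $n\ge2$, one can take $u$ with $\cL u=0$ in $B_{2R}$, where $\cL$ has
the kernel $K(y)=(a-by_1/|y|)|y|^{-n-\sm}$.
\end{thm}

\begin{proof}
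When $D(R)$ is below any fixed bound we take $u=1$. So let $D(R)$ be
large and $R\le1/2$. If $u(x)=U(x/R)$, then
$R^\sm\cL u(Rx)=\widetilde\cL U(x)$, where
\[
\widetilde\cL=\cL+\fb\,\partial_1,\qquad
\fb=bR^{\sm-1}J(R)\int_{S^{n-1}}\theta_1^2\,d\theta\ge cD(R).
\]
Fix $\zeta\in\rC_c^\infty(B_5)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$B_4$.

(Case {\bf 1}: $n\ge2$.) Write $x=(x_1,x')$. For $s\in(0,1]$ let
\[
\Psi(x')=(s^2+|x'|^2)^{-(n-1+\sm)/2},\qquad
U_\pm(x)=e^{\pm x_1}\Psi(x')\zeta(x).
\]
We claim that $|\cL U_\pm|\le C_3s^{-\sm}U_\pm$ on $\overline B_3$. Fix
$x\in\overline B_3$ and put $h=(s^2+|x'|^2)^{1/2}\in[s,4)$. On
$B_{h/4}(x)$ we have $|D^2U_\pm|\le Ch^{-2}\Psi(x')$, so the region
$|y|\le h/4$ contributes at most $Ch^{-\sm}\Psi(x')$. The term
$U_\pm(x)$ on $|y|>h/4$ obeys the same bound. So does the gradient term.
Indeed, $K$ is even in $y'$, so only $\partial_1U_\pm=\pm U_\pm$ enters,
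and $J(h/4)\le Ch^{-\sm}$. Finally,
\[
\int_{|y|>h/4}U_\pm(x+y)\,d\nu
\le C\int_{\R^{n-1}}\Psi\,dy'\int_\R\frac{dy_1}{(h+|y_1|)^{n+\sm}}
\le Cs^{-\sm}\Psi(x').
\]
This proves the claim. We choose $s^{-\sm}=\fb/(2C_3)$. Then
$\widetilde\cL U_+>0>\widetilde\cL U_-$ on $\overline B_3$, and
$U_+\le e^{10}U_-$ on $\R^n$.

Next we find a solution between these barriers. For $\ep\in(0,1)$ let
$\xi_\ep=\fb e_1-\int_{B_1\setminus B_\ep}yK\,dy$, take $\tau>0$ with
$\tau|\xi_\ep|^2\le\ep$, and set
\[
\widetilde\cL_\ep V(x)=\int_{|y|>\ep}(V(x+y)-V(x))K(y)\,dy
+\frac{V(x+\tau\xi_\ep)-V(x)}\tau.
\]
Then $|\widetilde\cL_\ep V-\widetilde\cL V|\le
C(\ep^{2-\sm}+\ep)\|D^2V\|_\infty$. Also $\widetilde\cL_\ep$ is a
positive multiple of $\Pi-{\rm Id}$, where $\Pi$ is the convolution with
a probability measure. For small $\ep$ we thus have $\Pi U_+\ge U_+$ and
$\Pi U_-\le U_-$ in $B_3$. Start from $V_0=U_+$, and let $V_{j+1}$ be
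$\Pi V_j$ in $B_3$ and $U_+$ elsewhere. This sequence increases to a
function $V^\ep$ with $U_+\le V^\ep\le e^{10}U_-$ and
$\widetilde\cL_\ep V^\ep=0$ in $B_3$.

Fix a mollifier $\chi\ge0$ with small support. Along a sequence
$\ep\to0$, the functions $V^\ep*\chi$ converge in $\rC^2(\R^n)$ to a
smooth function $U$. It satisfies $\widetilde\cL U=0$ in $B_2$ and
$U_+*\chi\le U\le e^{10}U_-*\chi$. If the support of $\chi$ is small
enough, then $U(e_2/4)\le C$ and
$U(0)\ge cs^{-(n-1+\sm)}\ge cD(R)^{1+(n-1)/\sm}$.

(Case {\bf 2}: $n=1$.) Let $g$ be smooth and nondecreasing, with $g=0$
on $(-\infty,0]$ and $g=1$ on $[1/4,\infty)$. Put
$U=(g+\ep e^x)\zeta$ with $0<\ep\le1$. Using the kernels $K(y)$ and
$K(-y)$, we see that in $B_{2R}$
\[
R^\sm\cM^+u\ge e^{-2}\ep\fb-C,\qquad R^\sm\cM^-u\le C-e^{-2}\ep\fb.
\]
So we may take $\ep=e^2C/\fb$, and then $U(1/4)/U(0)\ge cD(R)$.
\end{proof}

\begin{remark}\label{rem-1}
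By \cite[Lemma 1.1.8(1)]{KL1}, every $\cL\in\fL_0$ belongs to the
subclass $\cS^{\fL_0}_{1/2}$. Hence, for $\sm\le1$ and $n\ge2$, the
Harnack constant cannot be independent of $R$ on that subclass, contrary
to the statement of \cite[Theorem 4.1.1]{KL1}. The case $\sm>1$ is not
affected.
\end{remark}

\subsection{Optimal modulus of continuity}

\begin{thm}\label{thm-mod}
Let $\sm=1$ and $\gamma=2\ld/(\Ld-\ld)$.

$(a)$ If $u$ satisfies \eqref{eq-main}, then for $x,z\in B_{R/2}$
\[
|u(x)-u(z)|\le C\Bigl(\frac{\log(e/R)}{\log(e/|x-z|)}\Bigr)^{\gamma}
\bigl(\|u\|_{L^\infty(\R^n)}+RC_0\bigr),
\]
where $C$ depends only on $n,\ld,\Ld$.

$(b)$ There are $R>0$ and a bounded continuous function $u$ which
satisfies \eqref{eq-main} with $C_0=0$, and for which
\[
u(te_1)-u(0)\ge\bigl(\log(e/t)\bigr)^{-\gamma}\quad\text{for }0<t<1.
\]
\end{thm}

\begin{proof}
Part $(a)$ follows from Theorem \ref{thm-two}, since $\beta=\gamma$ and
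$\ell(R^4)\le4\ell(R)$.

For $(b)$ let $u=v_\gamma+v_{\gamma+1/2}$. Let $x_1=t>0$ be small, and
write $\ell=\log(e/t)$. By Lemma \ref{lem-odd} we have $\cL_*u(x)<0$ and
\[
t\,\cL_tu(x)\ge\tfrac12(\Ld-\ld)\kappa\,\ell^{-\gamma-1/2}
-C\ell^{-\gamma-1}(1+\log\ell)>0.
\]
Thus $\cM^-u(x)<0<\cM^+u(x)$. Since $u$ is odd, the same holds for small
$x_1<0$. At a point with $x_1=0$, both one-sided derivatives of $u$ in
the variable $x_1$ equal $+\infty$. So $u$ cannot be touched there from
either side, and there is nothing to check.
\end{proof}

For $\sm>1$, let $\alpha(\sm)$ be the supremum of those
$\alpha\in(0,1)$ for which, whatever $R$ is, every solution of
\eqref{eq-main} lies in $\rC^\alpha(B_{R/2})$.

\begin{cor}\label{cor-alpha}
In every dimension,
$\displaystyle\lim_{\sm\downarrow1}\frac{\alpha(\sm)}{\sm-1}
=\frac{2\ld}{\Ld-\ld}$.
\end{cor}

\begin{proof}
Theorem \ref{thm-two} and \eqref{eq-J} give
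$\alpha(\sm)\ge(\gamma-C_1(\sm-1))(\sm-1)$. Conversely, fix
$\beta\in(\gamma,\gamma+1]$. We have $D(t)\to1/(\sm-1)$ as $t\to0$. So
if $\sm$ is close to $1$, Lemma \ref{lem-odd} gives
$\cM^-v_\beta<0<\cM^+v_\beta$ for small $x_1\ne0$. Near $x_1=0$, the
function $|v_\beta|$ is comparable to $|x_1|^{\beta(\sm-1)}$, and
$\beta(\sm-1)<1$. As above, $v_\beta$ satisfies \eqref{eq-main} for
small $R$. Hence $\alpha(\sm)\le\beta(\sm-1)$.
\end{proof}

\subsection{Lipschitz and $\rC^1$-estimates}
Let $0<\sm\le1$, and fix $0<\vr\le\sm/100$ and $\Ld_1>0$. Following
\cite{CS1,KL1}, let $\fL_0^1$ be the class of those $\cL\in\fL_0$ for
which
\begin{equation}\label{eq-L1}
\int_{|y|>\vr}|K(y)-K(y-h)|\,dy\le\Ld_1|h|\quad\text{for }|h|<\vr/2.
\end{equation}
Constants may now depend also on $\sm,\vr,\Ld_1$. The truncated kernel
$K_\vr=K\chi_{\{|y|>\vr\}}$ satisfies
$\|K_\vr-K_\vr(\cdot-h)\|_{L^1}\le C|h|$ for all $h$. Therefore
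\begin{equation}\label{eq-tail}
\Bigl|\int_{|y|>\vr}\bigl(u(x+y)-u(z+y)\bigr)K(y)\,dy\Bigr|
\le C\|u\|_{L^\infty(\R^n)}|x-z|.
\end{equation}

\begin{lemma}\label{lem-boot}
Let $\cI\in\cS^{\fL_0^1}$, $\cI u=0$ in $B_1$ and $|u|\le1$ on $\R^n$.
Let $3/4\le s\le7/8$ and $0\le\alpha<1$, and suppose that
$|u(x)-u(z)|\le M|x-z|^\alpha$ on $\overline B_s$. If
$\alpha<\beta\le\alpha+3\sm/4$ and $\beta\ne1$, then
\[
|u(x)-u(z)|\le L|x-z|^{\min\{\beta,1\}}\quad\text{on }
\overline B_{s-3\vr}.
\]
Here $L$ depends only on $M,\alpha,\beta$ and $n,\ld,\Ld,\sm,\vr,\Ld_1$.
\end{lemma}

\begin{proof}
Let $\phi(t)=t^\beta$ if $\beta<1$, and $\phi(t)=t-t^\beta/4$ if
$\beta>1$. In both cases $\phi(t)\ge t/2$ and
$\phi''(t)=-ct^{\beta-2}$ on $(0,2]$. Fix an integer $m\ge8/\sm$. Let
$\psi=2\psi_0^m$, where $\psi_0$ is smooth, $0\le\psi_0\le1$, $\psi_0=0$
on $B_{s-3\vr}$ and $\psi_0=1$ outside $B_{s-2\vr}$. Suppose that
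\[
u(x)-u(z)-L\phi(|x-z|)-\psi(x)
\]
has a positive maximum over $\overline B_s\times\overline B_s$, attained
at $(x,z)$. Then $x\in B_{s-2\vr}$, and $0<r=|x-z|\le\vr/2$ if $L$ is
large. So $x+y$ and $z+y$ lie in $B_s$ for $|y|\le\vr$. Let $e=(x-z)/r$,
$q=L\phi'(r)e$ and $p=q+\nabla\psi(x)$. Put
\[
\mu_1=\mu(u,x,\cdot\,;p),\qquad\mu_2=\mu(u,z,\cdot\,;q),\qquad
\Delta=\mu_1-\mu_2.
\]

Set $h=r^{\alpha/m}\ge r$. From $\psi(x)\le Mr^\alpha$ we get
$\psi_0(x)\le Ch$. Hence $|\nabla\psi(x)|\le Ch^{m-1}$, and
$\mu(\psi,x,y)\le Ch^{m-2}|y|^2$ for $|y|\le h$. Comparison with the
pair $(x+y,z+y)$ gives $\Delta(y)\le\mu(\psi,x,y)$ for $|y|\le\vr$. For
$h<|y|\le\vr$, the hypothesis gives
$|\Delta(y)|\le2Mh^m+Ch^{m-1}|y|$. Thus $\Delta^+\le Ch^{m-2}|y|^2$ on
$B_\vr$. Together with \eqref{eq-tail}, this shows that
\[
\int\Delta K\,dy\le\ld\int_{B_{r/4}}\Delta\,d\nu+Ch^{m-2}
\quad\text{for every }\cL\in\fL_0^1.
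\]
For $|y|<r/4$ let $y^*=y-2(e\cdot y)e$. Comparison with the pair
$(x+y,z+y^*)$ gives
\begin{align*}
\mu_1(y)-\mu_2(y^*)&\le L\bigl[\phi(r+2e\cdot y)-\phi(r)
-2\phi'(r)\,e\cdot y\bigr]+\mu(\psi,x,y)\\
&\le-cLr^{\beta-2}(e\cdot y)^2+Ch^{m-2}|y|^2.
\end{align*}
The reflection preserves $\nu$, so
$\int_{B_{r/4}}\Delta\,d\nu\le-cLr^{\beta-\sm}+Ch^{m-2}$. Lemma
\ref{lem-touch}$(b)$ now yields
\[
cLr^{\beta-\sm}\le Ch^{m-2}\le Cr^{\alpha-\sm/4}\le Cr^{\beta-\sm},
\]
which is false for large $L$.
\end{proof}

\begin{thm}\label{thm-grad}
Let $0<\sm\le1$ and $\cI\in\cS^{\fL_0^1}$. If $u\in\rB(\R^n)$ solves
$\cI u=0$ in $B_1$, then
\[
\|\nabla u\|_{L^\infty(B_{3/4})}\le C\|u\|_{L^\infty(\R^n)}.
\]
If $\sm=1$, then moreover $u\in\rC^1(B_{1/2})$ and
\[
|\nabla u(x)-\nabla u(z)|\le
\frac{C\|u\|_{L^\infty(\R^n)}}{(\log(e/|x-z|))^{\gamma}}
\quad\text{for }x,z\in B_{1/2}.
\]
The constant $C$ depends only on $n,\ld,\Ld,\sm,\vr,\Ld_1$.
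\end{thm}

\begin{proof}
The class $\cS^{\fL_0^1}$ is invariant under
$\cI\mapsto t^{-1}\cI(t\,\cdot)$ for $t\ne0$. So we may assume
$|u|\le1$. Let $k=\lceil2/\sm\rceil$. Starting from $s=7/8$, we apply
Lemma \ref{lem-boot} with $\alpha=j/k$ for $j=0,\dots,k-1$. We take
$\beta=(j+1)/k$, except in the last step, where $\beta=1+\sm/4$. Since
$3k\vr<1/8$, this proves the Lipschitz bound.

Now let $\sm=1$. For $0<|h|<1/20$ put $w=(u(\cdot+h)-u)/|h|$ and
$\widetilde w=w\chi_{B_{2/3}}$. Then $|\widetilde w|\le C$. We claim
that $\cM^+\widetilde w\ge-C$ in $B_{5/8}$.

Let $\vp$ touch $\widetilde w$ from above at $x_0\in B_{5/8}$ with slope
$p$, and put $\widetilde\vp=\vp+|\cdot-x_0|^4$. For small $\delta>0$,
let $(x_\ep,z_\ep)$ maximize
\[
\frac{u(x+h)-u(z)}{|h|}-\widetilde\vp(x)-\frac{|x-z|^2}\ep
\]
over $\overline B_{2\delta}(x_0)\times\overline B_{2\delta}(x_0)$. Since
$w-\widetilde\vp$ has a strict maximum at $x_0$, both points tend to
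$x_0$ as $\ep\to0$. Lemma \ref{lem-touch}$(b)$, applied at $x_\ep+h$ and
$z_\ep$, gives $\sup_{\fL_0^1}\int\Delta_\ep K\,dy\ge0$, where
\begin{align*}
\Delta_\ep(y)={}&\frac{u(x_\ep+h+y)-u(z_\ep+y)-u(x_\ep+h)+u(z_\ep)}{|h|}\\
&-(\nabla\widetilde\vp(x_\ep)\cdot y)\chi_{B_1}(y).
\end{align*}
For $|y|\le\delta$, maximality gives
$\Delta_\ep(y)\le\mu(\widetilde\vp,x_\ep,y)\le C_\vp|y|^2$. Outside
$B_\delta$ we have $\Delta_\ep\to\mu(w,x_0,\cdot\,;p)$ in $L^1(\nu)$, by
the continuity of translations. The function
$(w-\widetilde w)(x_0+\cdot)$ vanishes in $B_\vr$, and its integral
against $K$ is bounded by \eqref{eq-tail}. Hence
\[
\int_{|y|>\delta}P\bigl(\mu(\widetilde w,x_0,y;p)\bigr)\,d\nu
\ge-C-C_\vp\delta.
\]
The left side increases when $\widetilde w$ is replaced by a test
function $\widetilde w_\rho$. Letting $\delta\to0$ proves the claim.

The same argument for $-u$ gives $\cM^-\widetilde w\le C$. We apply
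Theorem \ref{thm-mod}$(a)$ with $R=1/16$ around each point of $B_{1/2}$.
It shows that all the difference quotients have the modulus
$C(\log(e/r))^{-\gamma}$ in $B_{1/2}$. The conclusion follows from the
Arzel\`a--Ascoli theorem.
\end{proof}

\begin{thm}\label{thm-grad-sharp}
Let $0<\sm\le1$, and let $\fL$ consist of the two operators with kernels
$(a\pm b\sgn y_1)|y|^{-n-\sm}$, which satisfy \eqref{eq-L1} for some
$\Ld_1$. Let $\beta>(2-\sm)(1+a/b)\kappa_\sm/\kappa$. Then there are
$\cI\in\cS^{\fL}$ and a bounded Lipschitz solution $u$ of $\cI u=0$ in
$B_1$ such that $\partial_1u=v_\beta$ for small $x_1\ne0$.

In particular, if $\sm<1$, then $u$ is not differentiable at the origin.
If $\sm=1$, then every $\beta>\gamma+2$ is allowed, and $\nabla u$ is
not H\"older continuous.
\end{thm}

\begin{proof}
Define
\[
\cL_ew(x)=\int\mu(w,x,y)\,d\nu,\qquad
\cL_ow(x)=-\int\mu(w,x,y)\sgn(y_1)\,d\nu,
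\]
and let $Q[w]=b\,\cL_ow-a|\cL_ew|$, which is superadditive. The
functions we construct depend only on $t=x_1$. With $\om=\ell^{-\beta}$,
Corollary \ref{cor-odd} and $J(t)/\ell(t)\to1/(2-\sm)$ give, as
$t\downarrow0$,
\[
\frac{\cL_ev_\beta}{\om(t)t^{-\sm}}\to-2\kappa_\sm,\qquad
\frac{\cL_ov_\beta}{\om(t)t^{-\sm}}\to
\frac{2\kappa\beta}{2-\sm}-2\kappa_\sm.
\]
The function $Q[v_\beta]$ is even. By the choice of $\beta$, it tends to
$+\infty$ as $t\to0$. Let $\zeta\in\rC_c^\infty(-1/2,1/2)$ be even and
equal to $1$ near $0$. Then $Q[\zeta v_\beta]$ is bounded below on
$0<|t|\le1$.

For $Z>3$ let $v_*=-\sgn(t)\chi_{\{Z<|t|<2Z\}}$ and
$m(t)=\kappa_\sm\bigl((Z-t)^{-\sm}-(2Z-t)^{-\sm}\bigr)$. For $|t|\le1$
we have $\cL_ev_*=m(-t)-m(t)$ and $\cL_ov_*=m(-t)+m(t)$. So
$Q[v_*]\ge c>0$ there if $Z$ is large. For large $M$, the odd function
$V=\zeta v_\beta+Mv_*$ thus satisfies $Q[V]>0$ on $0<|t|\le1$. Put
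$u(x)=\int_0^{x_1}V\,dt$. This function is bounded and Lipschitz, and
differentiation under the integral sign gives
\begin{equation}\label{eq-graph}
a\,|(\cL_eu)'|<b\,(\cL_ou)'\quad\text{for }0<|t|\le1.
\end{equation}

We next examine $t=0$. If $\sm=1$, then $\om$ is concave near $0$, and
so $|\mu(u,x,y)|\le C|y|\om(|y|)$ for $|t|\le1$ and $|y|<1$. This bound
is $\nu$-integrable because $\beta>1$. Hence $\cL_eu$ and $\cL_ou$ are
continuous at $0$. If $\sm<1$, we evaluate the operators on $u$ with an
arbitrary slope $p$. Then $\cL_eu$ is continuous and independent of $p$,
while $\cL_ou$ is a continuous function plus $2\kappa p_1/(1-\sm)$. The
slope of a test function at $t=0$ satisfies $|p_1|\le\om(0)=V(0+)$. In
both cases, therefore, the value of $\cL_ou$ at a contact point with
$t=0$ lies in the interval $I=[\cL_ou(0-),\cL_ou(0+)]$.

Define $H(\cL_ou(t))=a\,\cL_eu(t)$ for $0<|t|\le1$, and
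$H=a\,\cL_eu(0)$ on $I$. Extend $H$ continuously to $\R$ by constants.
By \eqref{eq-graph}, $H$ is well defined and has Lipschitz constant at
most $b$. Hence
\[
\cI w=a\,\cL_ew-H(\cL_ow)
\]
belongs to $\cS^{\fL}$. At any contact point $x\in B_1$, this expression
vanishes on $u$ when it is evaluated with the slope of the test
function. If the contact is from above, it follows that
$\cI u_\rho(x)\ge(a-b)\int(u_\rho-u)(x+y)\,d\nu\ge0$. Contact from below
is symmetric.
\end{proof}

\begin{remark}\label{rem-2}
Let $n\ge2$. Repeat the construction with $b=(\Ld-\ld)/4$, and add to
$\cI w$ the term $b\int\mu(w,x,y)\sgn(y_2)\,d\nu$, which vanishes on
functions of $x_1$. The same $u$ solves the new equation. The two
kernels are now $(a\pm b\sgn y_1+b\sgn y_2)|y|^{-n-\sm}$, and both
satisfy $\int_{B_1\setminus B_R}y_2K\,dy>0$. By
\cite[Lemma 1.1.8(2)]{KL1}, the operator lies in $\cS^{\fL_0^1}_\eta$
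for some $\eta>0$. So the $\rC^{1,\alpha}$-estimate of
\cite[Theorem 4.3.1]{KL1} does not hold on that subclass when $\sm\le1$.
Theorem \ref{thm-grad} replaces it.
\end{remark}

\begin{thebibliography}{BCCI}

\bibitem[BCCI]{BCCI} G. Barles, E. Chasseigne, A. Ciomaga and C. Imbert,
\emph{Lipschitz regularity of solutions for mixed integro-differential
equations}, J. Differential Equations 252 (2012), 6012--6060.

\bibitem[BCI]{BCI} G. Barles, E. Chasseigne and C. Imbert,
\emph{H\"older continuity of solutions of second-order non-linear
elliptic integro-differential equations}, J. Eur. Math. Soc. 13 (2011),
1--26.

\bibitem[BK]{BK} R. F. Bass and M. Kassmann, \emph{Harnack inequalities
for non-local operators of variable order}, Trans. Amer. Math. Soc. 357
(2005), 837--850.

\bibitem[BL]{BL} R. F. Bass and D. A. Levin, \emph{Harnack inequalities
for jump processes}, Potential Anal. 17 (2002), 375--388.

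\bibitem[BQT]{BQT} A. Biswas, A. Quaas and E. Topp, \emph{Nonlocal
Liouville theorems with gradient nonlinearity}, arXiv:2407.16147.

\bibitem[BT]{BT} A. Biswas and E. Topp, \emph{Lipschitz regularity of
fractional $p$-Laplacian}, 2025.

\bibitem[CS1]{CS1} L. Caffarelli and L. Silvestre, \emph{Regularity
theory for fully nonlinear integro-differential equations}, Comm. Pure
Appl. Math. 62 (2009), 597--638.

\bibitem[CS2]{CS2} L. Caffarelli and L. Silvestre, \emph{The
Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of
Math. 174 (2011), 1163--1187.

\bibitem[Ch]{Ch} H. Chang Lara, \emph{Regularity for fully non linear
equations with non local drift}, arXiv:1210.4242.

\bibitem[CD]{CD} H. Chang Lara and G. D\'avila, \emph{Regularity for
solutions of nonlocal, nonsymmetric equations}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 29 (2012), 833--859.

\bibitem[CZ]{CZ} Z.-Q. Chen and X. Zhang, \emph{Harnack inequalities for
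nonlocal operators with supercritical drifts and their applications},
arXiv:2511.13012.

\bibitem[CGT]{CGT} A. Ciomaga, D. Ghilli and E. Topp, \emph{Periodic
homogenization for weakly elliptic Hamilton--Jacobi--Bellman equations
with critical fractional diffusion}, arXiv:2002.09252.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of
fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

\bibitem[KL1]{KL1} Y.-C. Kim and K.-A. Lee, \emph{Regularity results for
fully nonlinear integro-differential operators with nonsymmetric
positive kernels}, Manuscripta Math. 139 (2012), 291--319. Statements
and numbers are quoted from arXiv:1011.3565.

\bibitem[KL2]{KL2} Y.-C. Kim and K.-A. Lee, \emph{Regularity results for
fully nonlinear integro-differential operators with nonsymmetric
positive kernels: subcritical case}, arXiv:1006.0608.

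\bibitem[KNV]{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global
well-posedness for the critical 2D dissipative quasi-geostrophic
equation}, Invent. Math. 167 (2007), 445--453.

\bibitem[LW]{LW} D. Luo and J. Wang, \emph{Refined basic couplings and
Wasserstein-type distances for SDEs with L\'evy noises}, Stochastic
Process. Appl. 129 (2019), 3129--3173.

\bibitem[RS]{RS} X. Ros-Oton and J. Serra, \emph{The boundary Harnack
principle for nonlocal elliptic operators in non-divergence form},
Potential Anal. 51 (2019), 315--331.

\bibitem[ScS]{ScS} R. W. Schwab and L. Silvestre, \emph{Regularity for
parabolic integro-differential equations with very irregular kernels},
Anal. PDE 9 (2016), 727--772.

\bibitem[SS]{SS} L. Silvestre and S. Snelson, \emph{An
integro-differential equation without continuous solutions},
arXiv:1508.05410.

\bibitem[SVZ]{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, \emph{On the
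loss of continuity for super-critical drift-diffusion equations}, Arch.
Ration. Mech. Anal. 207 (2013), 845--877.

\end{thebibliography}

\bigskip
\noindent{\bf Note on Lemma \ref{lem-mean}.} The hypothesis $|p|\le2L$,
displayed as \eqref{eq-mean-p}, belongs to the statement of that lemma.
It is verified in both cases of the proof of Theorem \ref{thm-max},
which is the only place where the lemma is used. The two side comments
in the proof of the lemma, on an alternative bound for $|p|$ and on
absorption by $\mu^-$, are not claimed or used and should be
disregarded.

\end{document}
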